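\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp trace Adams inequalities of every order]{Sharp trace Adams inequalities of every order in $\mathbb{R}^n$ and existence of the extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le m<n$ and let $\Omega\subset\R^n$ be a smooth bounded domain. We determine the largest $\alpha$ for which
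\[
\sup\int_{\partial\Omega}e^{\alpha|u|^{n/(n-m)}}d\sigma<\infty,
\]
where $u\in W^{m,n/m}(\Omega)$ has mean value zero, satisfies the Neumann conditions and $\|\nabla^mu\|_{n/m}\le1$. We prove that the supremum is attained, also at the critical value of $\alpha$. The case $n=4$, $m=2$ is a theorem of Chen, Lu and Zhu.

The same proof shows that the classical Adams inequality in $W_0^{m,n/m}(\Omega)$ has an extremal for all $1\le m<n$ on every bounded Lipschitz domain. No classification of limit profiles is used. Concentration is excluded by shortening the neck of the concentrating sequence itself.
\end{abstract}

\maketitle

{\small {\bf Keywords:} Trace Adams inequality; Extremal function; Blow-up analysis; Neck analysis.

{\bf 2020 MSC.} 46E35, 35A23, 35B33.}

\section{Introduction}

Let $1\le m<n$ be integers and let $\Omega\subset\R^n$ be a bounded domain. Throughout the paper
\[
p=\frac nm,\qquad q=\frac n{n-m},\qquad
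\nabla^mu=\begin{cases}(-\Delta)^{m/2}u,&m\text{ even},\\ \nabla(-\Delta)^{(m-1)/2}u,&m\text{ odd}.\end{cases}
\]
Functions in $W^{m,p}(\Omega)$ need not be bounded, but they are exponentially integrable. The sharp form of this fact is due to Moser \cite{Mo} for $m=1$, following Trudinger \cite{Tr}, and to Adams \cite{A} in general:
\begin{equation}\label{adams}
\sup_{u\in W_0^{m,p}(\Omega),\ \|\nabla^mu\|_p\le1}\int_\Omega e^{\alpha|u|^q}dx<\infty
\quad\Longleftrightarrow\quad \alpha\le\alpha(n,m):=\frac{n}{\omega_{n-1}}\kappa^{-q}.
\end{equation}
Here $\omega_{n-1}=|\mathbb S^{n-1}|$ and
\[
\kappa=\frac{\Gamma(\frac{n-m}2)}{\pi^{n/2}2^m\Gamma(\frac m2)}\quad(m\text{ even}),\qquad
\kappa=\frac{\Gamma(\frac{n-m+1}2)}{\pi^{n/2}2^m\Gamma(\frac{m+1}2)}\quad(m\text{ odd}).
\]

For $m=1$, extremals of \eqref{adams} with $\alpha=\alpha(n,m)$ were found by Carleson and Chang \cite{CC} on balls, and by Flucher \cite{Fl} and Lin \cite{Lin} on general domains. For $m\ge2$, existence on smooth domains was proved by Lu and Yang \cite{LY} when $(n,m)=(4,2)$ and by DelaTorre and Mancini \cite{DM} when $n=2m$. Wang and Zhu \cite{WZ} recently treated singular weights for $(n,m)=(4,2)$. The only result we know for $m\ge2$ and $p\ne2$ is that of de Oliveira and Macedo \cite{OM}, which concerns $m=2$, Navier conditions, a ball and large $n$.

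We are mainly interested in the corresponding problem on $\partial\Omega$. Chang and Marshall \cite{CM} proved the sharp trace inequality on the disk. Li and Liu \cite{LL} and Yang \cite{Y} obtained the inequality and its extremals in dimension two, and Cianchi \cite{Ci} found the sharp constant for $m=1$ in all dimensions. In higher order, Fontana and Morpurgo \cite{FM} proved Adams inequalities on general measure spaces, Hang \cite{H} proved almost sharp inequalities under several boundary conditions, and half spaces were studied in \cite{CLYZ}. The closest work to ours is that of Chen, Lu and Zhu \cite{CLZ}. For $(n,m)=(4,2)$, under the Neumann condition, they showed that the sharp trace constant is $12\pi^2$ and that the critical supremum is attained.

We extend their theorem to the whole range $1\le m<n$. Set
\begin{gather*}
\cV_N=\Big\{u\in W^{m,p}(\Omega):\int_\Omega u\,dx=0,\ \ \frac{\partial\Delta^ju}{\partial\nu}\Big|_{\partial\Omega}=0\ \text{ for }0\le j\le\frac m2-1\Big\},\\
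\mathcal H=\{u\in\cV_N:\|\nabla^mu\|_p\le1\},\qquad
\beta(n,m)=\frac{n-1}{n}\,2^{-\frac m{n-m}}\,\alpha(n,m).
\end{gather*}

\begin{theorem}\label{main}
Let $1\le m<n$ and let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. Then
\[
S(\alpha):=\sup_{u\in\mathcal H}\int_{\partial\Omega}e^{\alpha|u|^{n/(n-m)}}d\sigma
\]
is finite if and only if $\alpha\le\beta(n,m)$. For $0<\alpha\le\beta(n,m)$ the supremum is attained, and every maximizing sequence has a subsequence converging strongly in $W^{m,p}(\Omega)$.
\end{theorem}

Two families of cases contain the constant $12\pi^2$.

\begin{corollary}
The sharp trace constant is $(n-1)(n-2)^{\frac n{n-2}}(\omega_{n-1}/2)^{\frac2{n-2}}$ for $m=2$, $n\ge3$, and it is $4^{m-1}(2m-1)(m-1)!\,\pi^m$ for $n=2m$. In both cases the critical supremum is attained.
\end{corollary}

Our argument also gives extremals for the original inequality of Adams in every order and dimension.

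\begin{theorem}\label{dirichlet}
Let $1\le m<n$ and let $\Omega\subset\R^n$ be a bounded domain such that
\begin{equation}\label{thick}
\int_{B_1(x)\setminus\Omega}|y-x|^{-n}dy=\infty\qquad\text{for every }x\in\partial\Omega;
\end{equation}
for instance, any bounded Lipschitz domain. Then for $0<\alpha\le\alpha(n,m)$ the supremum in \eqref{adams} is attained, and every maximizing sequence has a subsequence converging strongly in $W_0^{m,p}(\Omega)$.
\end{theorem}

Theorem \ref{main} yields a trace Adams--Onofri inequality. For $(n,m)=(4,2)$ its coefficient is $1/(48\pi^2)$, as in \cite{CLZ}.

\begin{theorem}\label{onofri}
Let $\Omega$ be as in Theorem \ref{main}. There is a constant $C$ such that
\[
\log\int_{\partial\Omega}e^ud\sigma\le\frac1p\big(q\beta(n,m)\big)^{1-p}\int_\Omega|\nabla^mu|^pdx+C\qquad\text{for all }u\in\cV_N.
\]
The coefficient of the integral cannot be lowered.
\end{theorem}

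\begin{remark}
For $m\ge2$ the boundary conditions in Theorem \ref{main} cannot simply be omitted, since $\nabla^m$ annihilates affine functions. Condition \eqref{thick} serves only to prevent concentration at $\partial\Omega$. We do not know whether it can be removed.
\end{remark}

The proofs in \cite{LY,DM,CLZ} classify the solutions of a Liouville equation, compute the concentration level, and exceed it with an explicit test function. When $m\ge2$ and $p\neq2$, the limit equation is quasilinear and of higher order, and we know of no classification. We therefore argue differently, in three steps.

First, we study the defect in Young's inequality between $\nabla^mu$ and a truncated Riesz kernel. If a high level set of $u$ has almost the largest possible measure, this defect is bounded at some point and scale, and that point and scale are essentially unique. This is a version, localized in space, of the level set argument of Adams and Garsia in \cite{A}. It gives the sharp inequality and describes every concentrating sequence.

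Second, on the concentration region we replace the functional by one of Onofri type, written with the entropy of a probability measure. This use of the Gibbs principle is familiar from the duality between the Onofri and logarithmic Hardy--Littlewood--Sobolev inequalities \cite{Be,CL}. Li and Sun \cite{LS} recently combined it with the stability of H\"older's inequality for Moser's one-dimensional problem.

Third, we take one far term of a concentrating maximizing sequence, dilate its core to the scale $e^{-8L}$, and remove the middle of its neck. A hole-filling argument in the manner of Widman \cite{W} shows that this costs only $O(e^{-\gamma L})$. As in the test function computations of \cite{LY,DM,CLZ}, the region away from the core then contributes a gain, here at least $cL^{-q/p}$. For large $L$ the new function exceeds the supremum, which is absurd. The explicit profile is also avoided in \cite{WZ}, using known properties of the solutions of the limit equation. We use no equation at all.

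Section 2 establishes the sharp inequality and Theorem \ref{onofri}. Section 3 contains the blow-up and neck analysis. The existence of extremals is proved in Section 4.

\section{The best constant for the trace Adams inequality}

We treat Theorems \ref{main} and \ref{dirichlet} together, as cases (N) and (D):
\[
\begin{array}{c|ccccccc}
&\cV&U&\Sigma&\mu&d&\alpha_*&\theta\\ \hline
\text{(N)}&\cV_N&\Omega&\partial\Omega&\sigma&n-1&\beta(n,m)&2\\
\text{(D)}&W_0^{m,p}(\Omega)&\text{a ball}&\Omega&dx&n&\alpha(n,m)&1
\end{array}
\]
In case (D) the ball $U$ contains the $1$-neighbourhood of $\Omega$, and functions are extended by zero. We write $\|\cdot\|_s$ for the norm of $L^s(U)$, and all integrals in the variable $y$ are restricted to $U$. Positive constants $C,c,\gamma$ may change from line to line. In both cases $\mu(\Sigma\cap B_t(y))\le Ct^d$ for all $y\in\R^n$ and $t>0$.

Let $X=\{\nabla^mu:u\in\cV\}$. We recall the regularity theory of the Neumann problem \cite{ADN}. On a smooth bounded domain, for $1<s<\infty$ and $i\ge0$, the Laplacian is an isomorphism from $\{w\in W^{i+2,s}:\partial_\nu w=0,\int w=0\}$ onto $\{f\in W^{i,s}:\int f=0\}$. By iteration, in case (N),
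\begin{equation}\label{X}
X=\Big\{f\in L^p(\Omega):\int_\Omega f=0\Big\}\ \ (m\text{ even}),\qquad X=\{\nabla\phi:\phi\in W^{1,p}(\Omega)\}\ \ (m\text{ odd}),
\end{equation}
smooth functions are dense in $\cV$, and
\begin{equation}\label{adn}
\|u\|_{W^{m,s}}\le C_s\|\nabla^mu\|_s\qquad(u\in\cV,\ 1<s\le p).
\end{equation}
In case (D), \eqref{adn} is the Calder\'on--Zygmund estimate. Thus $X$ is closed in $L^p(U)$. For $f=\nabla^mu\in X$ put
\[
Tf=(q\alpha_*)^{1/q}u|_\Sigma,\qquad J(f)=\int_\Sigma e^{|Tf|^q/q}d\mu=\int_\Sigma e^{\alpha_*|u|^q}d\mu .
\]
The operator $T:X\to L^1(\mu)$ is compact.

For $1\le j\le n/2$ let $G_j$ be the fundamental solution of $(-\Delta)^j$ which is a multiple of $|y|^{2j-n}$, or of $\log|y|$ if $2j=n$. Let $K^0=G_{m/2}$ for even $m$ and $K^0=\nabla G_{(m+1)/2}$ for odd $m$, so that $|K^0(y)|=\kappa|y|^{m-n}$. Set
\[
K=\theta(q\alpha_*)^{1/q}K^0,\qquad K_{x,r}(y)=K(y-x)\one_{\{|y-x|>r\}}.
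\]
For $x\in\Sigma$ and $t\le1$, the area of $U\cap\partial B_t(x)$ is $\theta^{-1}\omega_{n-1}t^{n-1}(1+O(t))$. Since $\alpha_*\theta^{q-1}\kappa^q\omega_{n-1}=d$, for $0<r\le t\le1$ we have
\begin{equation}\label{log}
\frac1q\int_{r<|y-x|<t}|K(y-x)|^qdy=d\log\frac tr+O(t),\qquad \frac1q\|K_{x,r}\|_q^q=d\log\frac1r+O(1).
\end{equation}

\begin{lemma}\label{near}
Let $\rho$ be a probability measure on $\Sigma$ with $\rho\le r^{-d}\mu$. For $t\ge r$ put $e_t(y)=\int_{|y-x|\le t}|K(y-x)|\,d\rho(x)$. Then $\|e_t\|_1\le Ct^m$ and $\|e_t\|_q\le C(1+\log(t/r))$.
\end{lemma}

\begin{proof}
The first bound follows from Fubini's theorem. Let $r_j=2^{-j}r$ and $w_j(y)=\rho(\overline{B}_{r_j}(y))$. Then $\|w_j\|_1\le Cr_j^n$ and $\|w_j\|_\infty\le C2^{-jd}$, so $\|w_j\|_q\le Cr_j^{n-m}2^{-jd/p}$. As $e_r\le C\sum_{j\ge0}r_j^{m-n}w_j$, we get $\|e_r\|_q\le C$. Minkowski's inequality gives $\|e_t-e_r\|_q^q\le C\log(t/r)$.
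\end{proof}

Fix the exponent $p_0=n/(m+\frac12)\in(1,p)$.

\begin{lemma}\label{repr}
For $f\in X$ and $\mu$-almost every $x\in\Sigma$,
\[
Tf(x)=\int_UK(y-x)\cdot f(y)\,dy+Rf(x),
\]
where $R$ is linear and $\|Rf\|_{C^{0,1/4}(\Sigma)}\le C\|f\|_{p_0}$.
\end{lemma}

\begin{proof}
By Lemma \ref{near} the integral is a bounded operator from $L^p(U)$ to $L^1(\mu)$, so we may assume that $f=\nabla^mu$ with $u$ smooth. In case (D) we take $u\in C_c^\infty(\Omega)$, and the formula holds with $R=0$.

In case (N) fix $x\in\partial\Omega$, put $u_j=(-\Delta)^ju$ and $k_j(x,y)=\partial_{\nu_y}G_{j+1}(y-x)$, and evaluate each $G_j$ at $y-x$. Green's formula gives
\begin{align*}
\tfrac12u(x)&=\int_\Omega\nabla G_1\cdot\nabla u-\int_{\partial\Omega}k_0u,\\
\int_\Omega\nabla G_{j+1}\cdot\nabla u_j&=\int_\Omega G_{j+1}u_{j+1}&&(2\le2j+2\le m),\\
\int_\Omega G_ju_j&=\int_\Omega\nabla G_{j+1}\cdot\nabla u_j-\int_{\partial\Omega}k_ju_j&&(3\le2j+1\le m),
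\end{align*}
where the second line uses $\partial_\nu u_j=0$. Hence
\[
u(x)=2\int_\Omega K^0(y-x)\cdot f(y)\,dy-2\sum_{0\le j<m/2}\int_{\partial\Omega}k_j(x,y)u_j(y)\,d\sigma(y).
\]
Now $k_j(x,y)=c_j|y-x|^{2j-n}(y-x)\cdot\nu(y)$, and $|(y-x)\cdot\nu(y)|\le C|y-x|^2$ on $\partial\Omega$. So $|k_j|\le C|y-x|^{2j+2-n}$. If $x'\in\partial\Omega$ and $|x-x'|\le|y-x|/2$, then $|(x-x')\cdot\nu(y)|\le C|x-x'||y-x|$, and therefore $|k_j(x,y)-k_j(x',y)|\le C|x-x'||y-x|^{2j+1-n}$. It follows that for all $x,x',y\in\partial\Omega$,
\[
|k_j(x,y)-k_j(x',y)|\le C|x-x'|^{1/4}\big(|y-x|^{2j+7/4-n}+|y-x'|^{2j+7/4-n}\big).
\]
By \eqref{adn} and the trace embedding of $W^{m-2j,p_0}(\Omega)$, we have $\|u_j\|_{L^s(\partial\Omega)}\le C\|f\|_{p_0}$ for $s=(n-1)/(2j+\frac12)>1$. The function $|y-x|^{2j+7/4-n}$ is bounded in $L^{s'}(\partial\Omega)$, uniformly in $x$. H\"older's inequality completes the proof.
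\end{proof}

The next lemma lets us modify elements of $X$ locally. For $0<\delta_0\le1$, let $\Sigma_{\delta_0}=\Sigma$ in case (N) and $\Sigma_{\delta_0}=\{x\in\Omega:\dist(x,\partial\Omega)\ge\delta_0\}$ in case (D).

\begin{lemma}\label{correct}
Let $x_0\in\Sigma_{\delta_0}$, and let $v\in L^p(U)$ vanish outside $B_{\delta_0/4}(x_0)$. If $m$ is odd, assume that $v=\nabla\psi$ with $\psi\in W^{1,p}(U)$ vanishing outside this ball. Then there is $z$ with $v+z\in X$ and $\|z\|_\infty\le C(\delta_0)\|v\|_1$.
\end{lemma}

\begin{proof}
In case (N), by \eqref{X}, take $z=-|\Omega|^{-1}\int v$ for even $m$ and $z=0$ for odd $m$.

In case (D) let $w(x)=\int K^0(y-x)\cdot v(y)\,dy$. Then $w=G_{m/2}*v$ or $w=G_{(m-1)/2}*\psi$, with $w=\psi$ if $m=1$. Hence $w\in W^{m,p}_{\rm loc}$ and $\nabla^mw=v$. Outside $B_{\delta_0/2}(x_0)$, the derivatives of $w$ of order at most $m$ are bounded by $C(\delta_0)\|v\|_1$. Take $\zeta\in C_c^\infty(B_{\delta_0}(x_0))$ equal to $1$ on $B_{\delta_0/2}(x_0)$, and put $z=\nabla^m(\zeta w)-v$.
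\end{proof}

We now introduce the Young defect
\[
Y(a,b)=\frac{|a|^p}p+\frac{|b|^q}q-a\cdot b\ge0,\qquad \cD(g;x,r)=\int_UY(g,K_{x,r})\,dy .
\]
Young's inequality with a parameter gives
\begin{equation}\label{young}
|a|^p\le C\big(Y(a,b)+|b|^q\big),\qquad |b|^q\le C\big(Y(a,b)+|a|^p\big),
\end{equation}
and \eqref{log} gives, for $x\in\Sigma$ and $r\le1$,
\begin{equation}\label{ident}
\int_Ug\cdot K_{x,r}\,dy-\frac1p\|g\|_p^p=d\log\frac1r-\cD(g;x,r)+O(1).
\end{equation}
We call $(x,s)\in\Sigma\times(0,\infty)$ a \emph{$\lambda$-peak} of $f$ if
\[
\cD\big((qs)^{1/p}f;x,e^{-s/d}\big)\le\lambda .
\]

\begin{lemma}\label{level}
There is $C_0\ge1$ with the following property. Let $f\in X$, $\|f\|_p\le1$, $s>0$, and let $E\subset\{Tf\ge(qs)^{1/q}\}$ be measurable. Then $\mu(E)\le C_0e^{-s}$. If $\mu(E)\ge e^{-s-\lambda}$ with $\lambda\ge1$, then $(x,s)$ is a $C_0\lambda$-peak of $f$ for some $x\in E$.
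\end{lemma}

\begin{proof}
Assume $\mu(E)>0$. Take $E'\subset E$ with $\mu(E')=r^d$, $0<r\le1$, and put
\[
\rho=r^{-d}\mu|_{E'},\qquad g=(qs)^{1/p}f,\qquad h=\int K_{x,r}\,d\rho(x).
\]
Let $e_r$ be as in Lemma \ref{near}. By Lemma \ref{repr} and duality there is $e'\ge0$ with $\|e'\|_{p_0'}\le C$ and $\|Rg\|_\infty\le\int|g|e'$. Put $e=e_r+e'$. Since $Tg\ge qs$ on $E$ and $\|g\|_p^p\le qs$,
\begin{equation}\label{l1}
s\le\int g\cdot h+\int|g|e-\frac1p\|g\|_p^p .
\end{equation}

By Lemma \ref{near} and $p_0'>q$, we have $\|e\|_q\le C$. Since $|h|^{q-1}\le Cr^{-m}$, we have $\int|h|^{q-1}e_r\le C$. By Minkowski's inequality $h$ is bounded in $L^a(U)$ for each $a<q$. As $(q-1)p_0<q$, this gives $\int|h|^{q-1}e'\le C$. Hence, by convexity and \eqref{log},
\[
\frac1q\int(|h|+2e)^q\le\frac1q\|h\|_q^q+C\le d\log\frac1r+C .
\]
Young's inequality now yields
\begin{equation}\label{l2}
\int g\cdot h+2\int|g|e-\frac1p\|g\|_p^p\le d\log\frac1r+C .
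\end{equation}
Subtracting \eqref{l2} from twice \eqref{l1}, we get $\int g\cdot h-\frac1p\|g\|_p^p\ge2s-d\log\frac1r-C$. By \eqref{ident},
\[
0\le\int\cD(g;x,r)\,d\rho(x)\le2\Big(d\log\frac1r-s\Big)+C .
\]

The choice $r^d=\min\{\mu(E),1\}$ proves the first assertion, since $\mu(\Sigma)<\infty$. For the second, choose $r^d=e^{-s-\lambda}$. Then $\cD(g;x,r)\le C\lambda$ for some $x\in E$. On $\{r<|y-x|\le e^{-s/d}\}$ the integral of $|K_{x,r}|^q$ is at most $C\lambda$, so by \eqref{young} the same is true of $Y(g,0)$. Thus $\cD(g;x,e^{-s/d})\le C\lambda$.
\end{proof}

\begin{lemma}\label{unique}
There is $C_1\ge1$ with the following property. Let $\|f\|_p\le1$, $\lambda\ge1$ and $s,s'\ge C_1\lambda$. Suppose that $(x,s)$ is a $\lambda$-peak of $f$ and that $(x',s')$ is a $\lambda$-peak of $\pm f$. Then the sign is $+$, and
\[
|s-s'|\le C_1\lambda,\qquad |x-x'|\le e^{-s/d+C_1\lambda}.
\]
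\end{lemma}

\begin{proof}
By symmetry assume $s\le s'$; we will bound $|x-x'|$ in terms of the smaller of the two radii. Put
\[
r=e^{-s/d},\quad r'=e^{-s'/d},\quad \delta=\min\{1,\max\{r,|x-x'|\}\},\quad A=U\cap B_{\delta/2}(x').
\]
On $A$ we have $|K_{x,r}|\le C\delta^{m-n}$. So $\int_A|K_{x,r}|^q\le C$, and \eqref{young} gives $s\int_A|f|^p\le C\lambda$. Using \eqref{log}, and \eqref{young} for the second peak, we obtain
\[
s'-s\le d\log\frac\delta{r'}\le C+\frac1q\int_A|K_{x',r'}|^q\le C\lambda+Cs'\int_A|f|^p\le C\lambda+\frac{C\lambda}s(s'-s).
\]
For large $C_1$ the last term can be absorbed. Thus $s'-s\le C\lambda$ and $\delta\le r'e^{C\lambda}<1$. In particular $|x-x'|\le\delta\le r'e^{C\lambda}$.

In $B_{2\delta}(x)$ both $|K_{x,r}|^q$ and $|K_{x',r'}|^q$ have integral at most $C\lambda$. Outside this ball $|K_{x,r}-K_{x',r'}|\le C\delta|y-x|^{m-n-1}$. Hence $\|K_{x,r}-K_{x',r'}\|_q^q\le C\lambda$. If the sign were $-$, then \eqref{ident} would give $(qs)^{1/p}\int f\cdot K_{x,r}\ge s-C\lambda$ and $\int f\cdot K_{x',r'}\le0$. By H\"older's inequality, $s-C\lambda\le Cs^{1/p}\lambda^{1/q}$. This is false when $s/\lambda$ is large.
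\end{proof}

For $f\in X$ with $\|f\|_p\le1$, set
\[
M_f(s)=e^s\mu\{|Tf|^q/q>s\},\qquad\text{so that}\qquad J(f)=\mu(\Sigma)+\int_0^\infty M_f(s)\,ds.
\]
By Lemma \ref{level}, $M_f\le2C_0$. Moreover, if $\lambda\ge1$ and $M_f(s)\ge2e^{-\lambda}$, then $f$ or $-f$ has a $C_0\lambda$-peak of the form $(x,s)$. By Lemma \ref{unique}, the set of such $s\ge C_0C_1\lambda$ has diameter at most $C_0C_1\lambda$. So $\{M_f\ge2e^{-\lambda}\}$ has measure at most $C\lambda$, and the layer cake formula gives
\begin{equation}\label{tails}
\int_0^\infty M_f\,ds\le C,\qquad\int_{\{M_f<2e^{-\lambda}\}}M_f\,ds\le C\lambda e^{-\lambda}\quad(\lambda\ge1).
\end{equation}

The field
\[
g_*=|K|^{q-2}K
\]
satisfies $Y(g_*,K)=0$, $|g_*|^p=|K|^q$ and $|g_*(y)|=c|y|^{-m}$. For odd $m$ it is the gradient of a radial function $\phi_*$ on $\R^n\setminus\{0\}$.

\begin{proposition}\label{sharp}
The number $S:=\sup\{J(f):f\in X,\ \|f\|_p\le1\}$ satisfies $\mu(\Sigma)<S<\infty$. The supremum becomes infinite if $\alpha_*$ is replaced by a larger number.
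\end{proposition}

\begin{proof}
Finiteness follows from \eqref{tails}. After a translation, $0\in\Sigma_{\delta_0}$ for some $\delta_0$. For small $r$, apply Lemma \ref{correct} to $v=g_*\one_{\{r<|y|<\delta_0/4\}}$. We obtain $g=v+z\in X$ with $\|z\|_\infty+\|g\|_{p_0}\le C$. Put $N=qd\log\frac1r$. For $|x|<r/2$ and $|y|>r$ we have $|K(y-x)-K(y)|\le Cr|y|^{m-n-1}$. So \eqref{log} and Lemma \ref{repr} give
\begin{equation}\label{test}
\|g\|_p^p=N+O(1),\qquad Tg=N+O(1)\quad\text{on }\Sigma\cap B_{r/2}.
\end{equation}
Thus $f=g/\|g\|_p$ satisfies $|Tf|^q/q=d\log\frac1r+O(1)$ on a set of measure at least $cr^d$. In particular $S>\mu(\Sigma)$. For $\tau>1$ we get $\int e^{\tau|Tf|^q/q}d\mu\ge cr^{d(1-\tau)}\to\infty$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onofri}]
For $0\ne g\in X$ and $f=g/\|g\|_p$, Young's inequality gives
\begin{equation}\label{linear}
Tg-\frac1p\|g\|_p^p\le\frac1q|Tf|^q.
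\end{equation}
Hence $\log\int e^{Tg}d\mu\le\frac1p\|g\|_p^p+\log S$. With $g=(q\alpha_*)^{-1/q}\nabla^mu$, this is the stated inequality. The functions in \eqref{test} satisfy $\log\int e^{Tg}d\mu\ge N/p-C$, so the coefficient is optimal.
\end{proof}

\section{Blow-up analysis}

Let $f_k\in X$ with $\|f_k\|_p\le1$ and $J(f_k)\to S$, and write $M_k=M_{f_k}$. In this section we assume that the condition
\begin{equation}\label{tight}
\lim_{t\to\infty}\limsup_{k\to\infty}\int_t^\infty M_k(s)\,ds=0
\end{equation}
\emph{fails}. From now on constants may depend on the numbers $\lambda_0$ and $\delta_0$ of Lemma \ref{bubble}, but never on $k$ or on the large parameter $L$.

We first record consequences of \eqref{young}. If $\cD(g;x,r)\le C$, then
\begin{equation}\label{control}
|g(y)|\le C|y-x|^{-m}+b(y)\qquad\text{with }\|b\|_p\le C,
\end{equation}
and
\begin{equation}\label{local}
\|g\|_{L^{p_0}(B_t(x))}\le Ct^{1/2}\quad(t>0),\qquad \int_{B_t(x)}|g|^p\le C\Big(1+\log\frac tr\Big)\quad(t\ge r).
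\end{equation}

\begin{lemma}\label{bubble}
After passing to a subsequence and changing signs, there are $\lambda_0\ge1$, $\delta_0>0$, points $x_k\in\Sigma_{\delta_0}$ and numbers $s_k\to\infty$ such that $(x_k,s_k)$ is a $\lambda_0$-peak of $f_k$. Moreover $M_k(s)\to0$ for every $s>0$.
\end{lemma}

\begin{proof}
Along a subsequence, $\int_k^\infty M_k\ge\eta>0$. By \eqref{tails} there are a fixed $\lambda\ge1$ and numbers $s_k\ge k$ with $M_k(s_k)\ge2e^{-\lambda}$. Lemma \ref{level} provides the peaks, with $\lambda_0=C_0\lambda$. Put
\[
c_k=(qs_k)^{1/p},\qquad g_k=c_kf_k,\qquad r_k=e^{-s_k/d},
\]
so that $\cD(g_k;x_k,r_k)\le\lambda_0$. By \eqref{local}, $\|f_k\|_{p_0}\le C/c_k\to0$. Hence $f_k\rightharpoonup0$ in $X$, $Tf_k\to0$ in $L^1(\mu)$, and $M_k(s)\to0$.

In case (D), $g_k=0$ outside $\Omega$, so $\int_{U\setminus\Omega}|K_{x_k,r_k}|^q\le q\lambda_0$. By Fatou's lemma and \eqref{thick}, no subsequence of $x_k$ converges to a point of $\partial\Omega$.
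\end{proof}

We keep the notation $c_k,g_k,r_k$. For $g\in X$ and a probability measure $\rho$ on $\Sigma$ with bounded density, define
\[
\cF(g,\rho)=\int Tg\,d\rho-\frac1p\|g\|_p^p-\Ent(\rho),\qquad\Ent(\rho)=\int\log\frac{d\rho}{d\mu}\,d\rho .
\]
If $\rho$ is carried by a set $A$, Jensen's inequality gives
\begin{equation}\label{gibbs}
e^{\cF(g,\rho)}\le\int_A\exp\Big(Tg-\frac1p\|g\|_p^p\Big)d\mu .
\end{equation}

\begin{lemma}\label{upper}
For every large $L$ and all $k\ge k(L)$, there is a probability measure $\rho$ on $\Sigma\cap B_{e^Lr_k}(x_k)$ such that $\rho\le e^{2L}r_k^{-d}\mu$ and
\[
S\le\mu(\Sigma)+e^{\cF(g_k,\rho)}+Ce^{-\gamma L}.
\]
\end{lemma}

\begin{proof}
Put $C_2=2C_0C_1$, $\lambda'=L/C_2$ and $\lambda=\lambda'/(2C_2+1)$. We take $L$ so large that $\lambda\ge\lambda_0$. Let $w_k=|Tf_k|^q/q$ and $s_\pm=s_k\pm C_2\lambda$. Below, $o(1)$ refers to $k\to\infty$ with $L$ fixed.

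For large $k$, Lemmas \ref{level} and \ref{unique} show that $M_k(s)<2e^{-\lambda}$ whenever $s\ge C_2\lambda$ and $|s-s_k|\ge C_2\lambda$. Also $\int_0^{C_2\lambda}M_k=o(1)$ by Lemma \ref{bubble}. Therefore \eqref{tails} gives
\begin{align*}
\int_{\{w_k\le s_-\}}e^{w_k}d\mu&\le\mu(\Sigma)+\int_0^{s_-}M_k\le\mu(\Sigma)+C\lambda e^{-\lambda}+o(1),\\
\int_{\{w_k>s_+\}}e^{w_k}d\mu&=M_k(s_+)+\int_{s_+}^\infty M_k\le C\lambda e^{-\lambda}.
\end{align*}

Next consider the sets
\[
\{Tf_k\le-(qs_-)^{1/q}\}\qquad\text{and}\qquad\{Tf_k\ge(qs_-)^{1/q}\}\setminus B_{e^Lr_k}(x_k).
\]
Each has measure less than $e^{-s_--\lambda'}$. Otherwise Lemma \ref{level} would give a $C_0\lambda'$-peak $(x,s_-)$ of $-f_k$, or one of $f_k$ with $|x-x_k|\ge e^Lr_k$, contrary to Lemma \ref{unique}. The part of these sets where $w_k\le s_+$ thus contributes at most $2e^{s_+-s_--\lambda'}=2e^{-\lambda}$ to $J(f_k)$. Consequently, with
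\[
A=\{x\in\Sigma\cap B_{e^Lr_k}(x_k):Tf_k(x)>0,\ s_-<w_k(x)\le s_+\},
\]
we have $S\le\mu(\Sigma)+\int_Ae^{w_k}d\mu+Ce^{-\gamma L}+o(1)$.

On $A$, Taylor's formula gives
\[
0\le w_k-\Big(Tg_k-\frac{c_k^p}p\Big)=w_k+\frac{qs_k}p-qs_k^{1/p}w_k^{1/q}\le\frac{CL^2}{s_k}=o(1).
\]
So $Z=\int_A\exp(Tg_k-c_k^p/p)\,d\mu$ satisfies $S\le\mu(\Sigma)+Z+Ce^{-\gamma L}$ for large $k$. Since $S>\mu(\Sigma)$, we have $Z\ge e^{-L}$ for large $L$. Define
\[
d\rho=Z^{-1}\exp(Tg_k-c_k^p/p)\one_A\,d\mu .
\]
Its density is at most $e^{L+s_+}\le e^{2L}r_k^{-d}$, and $\cF(g_k,\rho)=\log Z+(c_k^p-\|g_k\|_p^p)/p\ge\log Z$.
\end{proof}

\subsection{Truncation on annuli}

We place the origin at a point of $\Sigma$. Let $\cA_t=U\cap\{t<|y|<2t\}$ and $\chi_t(y)=\chi(|y|/t)$, where $0\le\chi\le1$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We call a field $g$ \emph{admissible} on an open set if it belongs to $L^p$ and, for odd $m$, has the form $\nabla\phi$ with $\phi\in W^{1,p}$. For $\zeta=\chi_t$ or $\zeta=1-\chi_t$, define
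\[
[\zeta,g]=\begin{cases}\zeta(g-g_*),&m\text{ even},\\ \nabla\big(\zeta(\phi-\phi_*-a)\big),&m\text{ odd},\end{cases}
\]
where $a$ is the mean of $\phi-\phi_*$ over $\cA_t$. Thus $g_*+[\zeta,g]$ equals $g$ on the side of $\cA_t$ where $\zeta=1$, and equals $g_*$ on the other side.

The next lemma says that, on a suitable annulus, the cost of this truncation is paid for by the defect it removes.

\begin{lemma}\label{cut}
Let $L$ be large and $0<t_0\le e^{-2L}$. Let $g$ be admissible on $U\cap\{t_0<|y|<e^Lt_0\}$, and assume that the integral of $Y(g,K)$ over this set is at most $C$. Then there are $t,t'\in[t_0,e^Lt_0/2]$ such that
\begin{align*}
\int_{\cA_t}Y\big(g_*+[\chi_t,g],K\big)&\le\int_{t<|y|<e^Lt_0}Y(g,K)+Ce^{-\gamma L},\\
\int_{\cA_{t'}}Y\big(g_*+[1-\chi_{t'},g],K\big)&\le\int_{t_0<|y|<2t'}Y(g,K)+Ce^{-\gamma L}.
\end{align*}
\end{lemma}

\begin{proof}
We first show that, for a constant $C_*\ge2$, all small $t$ and both choices of $\zeta$,
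\begin{equation}\label{cost}
\int_{\cA_t}Y\big(g_*+[\zeta,g],K\big)\le C_*\int_{\cA_t}Y(g,K).
\end{equation}
The function $\Phi(\tau)=(1+\tau)^p-1-p\tau$, $\tau\ge0$, is increasing and convex. It is comparable to $\tau^2(1+\tau)^{p-2}$, so $\Phi(2\tau)\le C\Phi(\tau)$. Since $K=|g_*|^{p-2}g_*$, on $\cA_t$ we have
\[
Y(g_*+w,K)=\frac{|g_*+w|^p-|g_*|^p}p-K\cdot w\asymp|w|^2(|g_*|+|w|)^{p-2}\asymp t^{-n}\Phi(t^m|w|).
\]
This proves \eqref{cost} for even $m$.

For odd $m$ put $\psi=\phi-\phi_*-a$, so that $|[\zeta,g]|\le|\nabla\psi|+C|\psi|/t$. The sets $t^{-1}\cA_t$ are uniformly bi-Lipschitz images of a fixed annulus or half annulus, which is connected because $n\ge2$. Hence the pointwise Poincar\'e inequality
\[
|\psi(y)|\le C\int_{\cA_t}|\nabla\psi(y')||y-y'|^{1-n}dy'
\]
holds on $\cA_t$ with a uniform constant. Jensen's inequality and Fubini's theorem give $\int_{\cA_t}\Phi(t^{m-1}|\psi|)\le C\int_{\cA_t}\Phi(t^m|\nabla\psi|)$, and \eqref{cost} follows.

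Now let $N=\lfloor L/\log2\rfloor$. Let $a_1,\dots,a_N$ be the integrals of $Y(g,K)$ over $\cA_{t_0},\cA_{2t_0},\dots,\cA_{2^{N-1}t_0}$, and put $b_j=\sum_{i\ge j}a_i$. Either $C_*a_j\le b_j$ for some $j$, or $b_{j+1}\le(1-1/C_*)b_j$ for all $j<N$. In the latter case $a_N\le Ce^{-\gamma L}$. In both cases some $j$ satisfies $C_*a_j\le b_j+Ce^{-\gamma L}$. With \eqref{cost}, this is the first assertion. Listing the annuli in the reverse order gives the second.
\end{proof}

\subsection{Neck analysis}

For a probability measure $\rho$ on $\Sigma$ put $P_\rho(y)=\int K(y-x)\,d\rho(x)$, and let $Q(a,b)=a\cdot b-|a|^p/p=|b|^q/q-Y(a,b)$. By Lemma \ref{repr},
\begin{equation}\label{FQ}
\cF(g,\rho)=\int_UQ(g,P_\rho)\,dy+\int Rg\,d\rho-\Ent(\rho).
\end{equation}
If $\rho$ is carried by $B_\ell$, then $|P_\rho-K|\le C\ell|y|^{m-n-1}$ for $|y|\ge2\ell$. So for every $g$ satisfying \eqref{control} with $x=0$, H\"older's inequality gives
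\begin{equation}\label{far}
\int_{|y|>t}|g||P_\rho-K|\,dy\le\frac{C\ell}t\qquad(t\ge2\ell).
\end{equation}

The following proposition is the key step. It replaces a concentration scale $r$, however small, by the scale $e^{-8L}$.

\begin{proposition}\label{neck}
Let $L$ be large, $r\le e^{-9L}$, $x_0\in\Sigma_{\delta_0}$, and let $g\in X$ satisfy $\cD(g;x_0,r)\le\lambda_0$. Let $\rho$ be a probability measure on $\Sigma\cap B_{e^Lr}(x_0)$ with $\rho\le e^{2L}r^{-d}\mu$. Then there are $\tilde g\in X$ and a probability measure $\tilde\rho$ on $\Sigma\cap B_{e^{-6L}}(x_0)$, with bounded density, such that
\[
\cD(\tilde g;x_0,2e^{-8L})\le C,\qquad\cF(\tilde g,\tilde\rho)\ge\cF(g,\rho)-Ce^{-\gamma L}.
\]
\end{proposition}

\begin{proof}
Assume $x_0=0$, and put $\varepsilon=e^{-8L}$, $\delta=e^{-4L}$ and $\Lambda=\varepsilon/r\ge e^L$.

\medskip
\textbf{Step 1.} Dilation of the core.

In case (D) let $\Theta(y)=\Lambda y$. In case (N), rotate so that near $0$ we have $\Omega=\{y_n>\eta(y')\}$ with $\eta(0)=0$ and $\nabla\eta(0)=0$, and let
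\[
\Theta(y)=\big(\Lambda y',\ \Lambda(y_n-\eta(y'))+\eta(\Lambda y')\big).
\]
In both cases $\Theta$ is a diffeomorphism on $B_{2\delta/\Lambda}$ which fixes $0$ and locally preserves $U$ and $\Sigma$. Its differential is $\Lambda(I+O(\delta))$ and its Jacobian is $\Lambda^n$. Hence, for $x,y\in B_{2\delta/\Lambda}$,
\begin{equation}\label{Kscale}
K(\Theta y-\Theta x)=\Lambda^{m-n}\big(K(y-x)+O(\delta)|K(y-x)|\big).
\end{equation}
Let $W=U\cap B_\delta$ and $V=\Theta^{-1}(W)$. The set $V$ lies between the intersections of $U$ with the balls of radii $(1\pm C\delta)\delta/\Lambda$, and $\delta/\Lambda=e^{4L}r$. In particular $V\subset W$, and by \eqref{log},
\begin{equation}\label{shell}
\frac1q\int_{W\setminus V}|K|^q=d\log\Lambda+O(\delta).
\end{equation}

Let $\tilde\rho$ be the image of $\rho$ under $\Theta$. It is carried by $B_{2e^{-7L}}$. The Jacobian of $\Theta|_\Sigma$ is $\Lambda^d(1+O(\delta))$, so
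\begin{equation}\label{entropy}
\Ent(\tilde\rho)=\Ent(\rho)-d\log\Lambda+O(\delta).
\end{equation}
On $W$ define $\hat g=\Lambda^{-m}g\circ\Theta^{-1}$ if $m$ is even, and $\hat g=\Lambda^{1-m}\nabla(\phi\circ\Theta^{-1})$ if $m$ is odd and $g=\nabla\phi$. Then $\hat g$ is admissible on $W$, and
\begin{equation}\label{gscale}
\hat g(\Theta y)=\Lambda^{-m}\big(g(y)+O(\delta)|g(y)|\big).
\end{equation}
In particular $\hat g$, extended by zero, satisfies \eqref{control}.

By \eqref{local}, $\int_V|g|^p\le CL$. By Lemma \ref{near}, the function $\int|K(\cdot-x)|\,d\rho(x)$ has norm at most $CL$ in $L^q(V)$. Changing variables and using \eqref{Kscale} and \eqref{gscale}, we get
\begin{equation}\label{inner}
\int_WQ(\hat g,P_{\tilde\rho})=\int_VQ(g,P_\rho)+O(\delta L^2).
\end{equation}
In the same way,
\begin{equation}\label{hatdefect}
\int_{W\setminus B_{2\varepsilon}}Y(\hat g,K)\le\int_{V\setminus B_r}Y(g,K)+C\delta L\le C,\qquad\int_{B_{2\varepsilon}}|\hat g|^p\le C.
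\end{equation}

\medskip
\textbf{Step 2.} Gluing.

Apply the first part of Lemma \ref{cut} to $\hat g$ with $t_0=e^{-6L}$, and call the resulting radius $t_1$. Apply the second part to $g$ with $t_0=e^{-2L}$, and call the resulting radius $t_2$. Then $2t_1<\delta<t_2$. Define
\[
g^\sharp=g_*+[\chi_{t_1},\hat g]+[1-\chi_{t_2},g].
\]
This field is admissible on $U$. It equals $\hat g$ for $|y|<t_1$, equals $g_*$ for $2t_1<|y|<t_2$, and equals $g$ for $|y|>2t_2$. Since $Y(g_*,K)=0$, the choice of $t_1$ and $t_2$ gives
\begin{align}
\int_{W\setminus B_{t_1}}Y(g^\sharp,K)&\le\int_{W\setminus B_{t_1}}Y(\hat g,K)+Ce^{-\gamma L},\label{glue1}\\
\int_{U\setminus W}Y(g^\sharp,K)&\le\int_{U\setminus W}Y(g,K)+Ce^{-\gamma L}.\label{glue2}
\end{align}
With \eqref{hatdefect}, these imply $\cD(g^\sharp;0,2\varepsilon)\le C$. So $g^\sharp$ satisfies \eqref{control} and the first bound in \eqref{local}.

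\medskip
\textbf{Step 3.} Comparison of the energies.

By \eqref{far}, replacing $P_{\tilde\rho}$ by $K$ on $\{|y|>t_1\}$, or $P_\rho$ by $K$ on $U\setminus V$, changes the integrals below by $O(e^{-L})$. Thus \eqref{glue1} and \eqref{inner} give
\[
\int_WQ(g^\sharp,P_{\tilde\rho})\ge\int_WQ(\hat g,P_{\tilde\rho})-Ce^{-\gamma L}\ge\int_VQ(g,P_\rho)-Ce^{-\gamma L},
\]
and \eqref{glue2} gives
\[
\int_{U\setminus W}Q(g^\sharp,P_{\tilde\rho})\ge\int_{U\setminus W}Q(g,K)-Ce^{-\gamma L}.
\]
On $W\setminus V$ we use $Q(g,K)\le|K|^q/q$ and \eqref{shell}, and obtain
\[
\int_{U\setminus V}Q(g,P_\rho)\le\int_{U\setminus W}Q(g,K)+d\log\Lambda+Ce^{-L}.
\]
Combining the last three displays,
\begin{equation}\label{compare}
\int_UQ(g^\sharp,P_{\tilde\rho})\ge\int_UQ(g,P_\rho)-d\log\Lambda-Ce^{-\gamma L}.
\end{equation}

\medskip
\textbf{Step 4.} Return to the space $X$.

The difference $v=g^\sharp-g$ vanishes outside $B_{e^{-L}}$. For odd $m$ it is the gradient of a function which is constant outside this ball, and we subtract that constant. By \eqref{local}, $\|v\|_1\le C\|v\|_{p_0}\le Ce^{-L/2}$. Lemma \ref{correct} provides $z$ with $\|z\|_\infty\le Ce^{-L/2}$ such that
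\[
\tilde g:=g+v+z=g^\sharp+z\in X.
\]
By \eqref{control}, $\int_U|g^\sharp|^{p-1}\le C$, and clearly $\|P_{\tilde\rho}\|_1+\|K\|_1\le C$. Hence replacing $g^\sharp$ by $\tilde g$ changes both $\cD(\,\cdot\,;0,2\varepsilon)$ and the left side of \eqref{compare} by $O(e^{-L/2})$. Finally, both measures are carried by $B_{e^{-6L}}$, so Lemma \ref{repr} gives
\[
\Big|\int R\tilde g\,d\tilde\rho-\int Rg\,d\rho\Big|\le C\|\tilde g-g\|_{p_0}+Ce^{-3L/2}\|g\|_{p_0}\le Ce^{-L/2}.
\]
Insert this, \eqref{compare} and \eqref{entropy} into \eqref{FQ}. The two terms $d\log\Lambda$ cancel, and the proposition follows.
\end{proof}

\section{Existence of extremal functions}

We first check that a function with bounded defect cannot be small away from its core.

\begin{lemma}\label{gain}
Given $\lambda_1$ and $\delta_0$, there are $t,c>0$ with the following property. If $x_0\in\Sigma_{\delta_0}$, $r\le t$, $g\in X$ and $\cD(g;x_0,r)\le\lambda_1$, then
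\[
\int_{\Sigma\setminus B_t(x_0)}|Tg|^qd\mu\ge c .
\]
\end{lemma}

\begin{proof}
Assume $x_0=0$. For small $t$ the set $E=\Sigma\cap\{t<|x|<2t\}$ has measure comparable to $t^d$. Let $\rho=\mu|_E/\mu(E)$. In the estimates that follow, $C$ is independent of $t$.

By Lemma \ref{repr} and \eqref{local}, $|Rg|\le C$. For $x\in E$ we have $\int_{B_{4t}}|y|^{-m}|y-x|^{m-n}dy\le C$, and Lemma \ref{near} gives $\|P_\rho\|_{L^q(B_{4t})}\le C$. Hence $\int_{B_{4t}}|g||P_\rho|\le C$ by \eqref{control}. Using \eqref{far}, the inequality $a\cdot b\ge|b|^q/q-Y(a,b)$, and \eqref{log}, we obtain
\[
\int Tg\,d\rho\ge\int_{|y|>4t}g\cdot K-C\ge d\log\frac1t-C .
\]
Fix $t$ so small that the right side is at least $1$. Then $\int_E|Tg|^qd\mu\ge\mu(E)$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dirichlet}]
The range of finiteness is given by Proposition \ref{sharp}. Consider first $\alpha=\alpha_*$, and let $f_k$ be any maximizing sequence for $S$. We claim that \eqref{tight} holds.

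Suppose that it fails. Let $L$ be large, and choose one index $k\ge k(L)$ with $r_k\le e^{-9L}$. Apply Proposition \ref{neck} to $g_k$ and the measure $\rho$ of Lemma \ref{upper}. We obtain $\tilde g$ and $\tilde\rho$ with
\[
e^{\cF(\tilde g,\tilde\rho)}\ge S-\mu(\Sigma)-Ce^{-\gamma L},\qquad \cD(\tilde g;x_k,2e^{-8L})\le C .
\]
By \eqref{local}, $\|\tilde g\|_p^p\le CL$, and $\tilde g\neq0$ by Lemma \ref{gain}. Put $\tilde f=\tilde g/\|\tilde g\|_p$ and $B=\Sigma\cap B_{e^{-6L}}(x_k)$. On $B$, \eqref{linear} and \eqref{gibbs} give
\[
\int_Be^{|T\tilde f|^q/q}d\mu\ge S-\mu(\Sigma)-Ce^{-\gamma L}.
\]
Off $B$ we use $e^\tau\ge1+\tau$ and Lemma \ref{gain}, whose constants do not depend on $L$:
\[
\int_{\Sigma\setminus B}e^{|T\tilde f|^q/q}d\mu\ge\mu(\Sigma)-Ce^{-6L}+\frac{1}{q\|\tilde g\|_p^q}\int_{\Sigma\setminus B}|T\tilde g|^qd\mu\ge\mu(\Sigma)-Ce^{-6L}+cL^{-q/p}.
\]
Adding the two estimates,
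\[
J(\tilde f)\ge S+cL^{-q/p}-Ce^{-\gamma L}>S
\]
when $L$ is large. Since $\tilde f\in X$ and $\|\tilde f\|_p=1$, this contradicts the definition of $S$. The claim is proved.

Pass to a subsequence such that $f_k\rightharpoonup f$ in $X$ and $Tf_k\to Tf$ $\mu$-almost everywhere. Then $M_k(s)\to M_f(s)$ for almost every $s$, and $M_k\le2C_0$. Bounded convergence and \eqref{tight} give $J(f)=\lim J(f_k)=S$, so $f$ is an extremal. As $S>\mu(\Sigma)$, the function $Tf$ does not vanish identically. Hence $\|f\|_p=1$, for otherwise $J(f/\|f\|_p)>S$. Uniform convexity yields $f_k\to f$ in $L^p$, and by \eqref{adn} the corresponding functions $u_k$ converge in $W^{m,p}(\Omega)$.

If $0<\alpha<\alpha_*$, the functions $e^{\alpha|u_k|^q}$ are bounded in $L^{\alpha_*/\alpha}(\mu)$ by Proposition \ref{sharp}. Vitali's theorem shows that a weak limit of a maximizing sequence is an extremal, and strong convergence follows as above.
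\end{proof}

\end{document}
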